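\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[A Sharp Strong Maximum Principle for PIDEs]{A Sharp Criterion for the Strong Maximum Principle for Nonlinear Parabolic Integro-Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
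We give a necessary and sufficient condition for the Strong Maximum Principle in classes of fully nonlinear parabolic integro-differential equations. A class is determined by an arbitrary nonnegative diffusion matrix, an arbitrary L\'evy measure and a concave modulus which bounds the gradient terms up to a constant factor. The condition is the divergence of an integral of Osgood type, built from the large deviation rate function of the diffusion and of the small jumps. For general nonlinearities and measures depending on the point, we prove the Strong Maximum Principle under a single nondegeneracy assumption. This contains the nondegeneracy theorem of Ciomaga, removes its scaling hypotheses and reaches the critical order one for one-sided kernels.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} strong maximum principle, integro-differential equations, viscosity solutions, Osgood condition, L\'evy processes\medskip

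\noindent\textbf{AMS Subject Classification:} 35B50, 35R09, 35K55, 35D40, 60G51

\section{Introduction}

We study the Strong Maximum Principle for viscosity subsolutions of
\begin{equation}\label{eq}
u_t+F(x,t,Du,D^2u,\I[x,t,u])=0\quad\hbox{in } Q_T=\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^N$ is open and connected, $0<T<\infty$, and $u$ is defined on $\R^N\times(0,T)$. The nonlocal term is
$$
\I[x,t,u]=\int\big(u(x+z,t)-u(x,t)-Du(x,t)\cdot z\,1_B(z)\big)\mu_x(dz),
$$
with $B$ the open unit ball and $\mu_x$ nonnegative Borel measures on $\R^N\setminus\{0\}$. Two assumptions are in force throughout.
\begin{itemize}
\item[$(E)$] $F(x,t,p,X,l)$ is nonincreasing in $X\in\mathbb S^N$ and in $l\in\R$.
\item[$(M)$] There is $C_\mu>0$ such that $\int\min(|z|^2,1)\mu_x(dz)\le C_\mu$ for all $x\in\Omega$.
\end{itemize}
No continuity of $F$ or of $x\mapsto\mu_x$ is required. The property under study is the following.

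\medskip\noindent
SMaxP: \emph{a subsolution of \eqref{eq} which attains its global maximum at $(x_0,t_0)\in Q_T$ is constant in $\Omega\times(0,t_0]$.}
\medskip

Ciomaga \cite{C} found two mechanisms for the propagation of maxima. One is the translation of the supports of the measures. The other is a Hopf barrier, and requires nondegeneracy and scaling assumptions on $F$. The latter applies, for instance, to the kernel $1_{\{z_1>0\}}|z|^{-N-\beta}$ when $\beta>1$. The scaling assumptions exclude a term $-H(|Du|)$ as soon as $H(s)/s$ is unbounded near $0$. Our aim is to find the exact condition.

Let $A\ge0$ be a symmetric matrix and $\mu$ a L\'evy measure. Let $H$ be a \emph{modulus}, that is, a continuous, concave, nondecreasing function on $[0,\infty)$ with $H(0)=0$. We always write $h(s)=H(s)/s$, which is nonincreasing. The model equation is
\begin{equation}\label{model}
u_t-\tr(AD^2u)-\I[x,t,u]-H(|Du|)=0,\qquad \mu_x\equiv\mu .
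\end{equation}
For $0<\eps<1$ and $k>0$ put
$$
\Psi_\eps(\xi)=A\xi\cdot\xi+\int_{|z|<\eps}\big(e^{\xi\cdot z}-1-\xi\cdot z\big)\mu(dz),\qquad
\E_\eps(k)=\sup_{\xi\in\R^N}\big(k|\xi|-\Psi_\eps(\xi)\big)\in(0,\infty].
$$
Thus $\E_\eps(k)$ is the largest value of Cram\'er's rate function on velocities of size at most $k$. For $\kappa>0$, and with $1/\infty=0$, consider the condition
\begin{equation}\tag{$O_\kappa$}
\int_0^1\frac{ds}{s\,\E_\eps\big(b+\kappa h(s)\big)}=\infty\qquad\hbox{for all } \eps\in(0,1),\ b>0 .
\end{equation}

Our main result, Theorem \ref{th:main}, shows that \emph{SMaxP holds in every domain for \eqref{model}, with $H$ and all its multiples, if and only if $(O_\kappa)$ holds for every $\kappa$.} Nothing is assumed on $A$ and $\mu$. The same condition then gives SMaxP for all the fully nonlinear equations which are elliptic relative to $(A,\mu)$, in the sense of assumption $(U)$ below.

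The constant is also identified. For a fixed $H$, condition $(O_\kappa)$ is sufficient if $\kappa>1$ and necessary if $\kappa<1$. When $H$ is Lipschitz, or the functions $\E_\eps$ are doubling, $\kappa$ plays no role and each single equation \eqref{model} is decided. Otherwise the borderline value $\kappa=1$ is left open in general. Here are some thresholds, with $S=\log(1/s)$ and $s$ small.

\begin{center}\medskip
\begin{tabular}{lll}
diffusion & $H(s)$ & SMaxP in every domain\\ \hline
fractional Laplacian, any order & $sS^a$ & iff $a\le1$\\
Laplacian & $sS^a$ & iff $a\le1/2$\\
half-space kernel, $1<\beta<2$ & $sS^a$ & iff $a\le 1-1/\beta$\\
half-space kernel, $\beta=1$ & $a\,s\log S$ & iff $a\le\int_{|\omega|=1}\omega_1^+\,d\omega$\\
half-space kernel, $0<\beta<1$ & any & never
\end{tabular}\medskip
\end{center}

For general $F$ and $\mu_x$ we prove in Theorem \ref{th:general} that \emph{SMaxP follows from one nondegeneracy condition, without any scaling assumption.} The nondegeneracy and scaling hypotheses of \cite{C} imply this condition.

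The parabolic Strong Maximum Principle is due to Nirenberg \cite{N}. For degenerate fully nonlinear equations we refer to Da Lio \cite{DL} and to Bardi and Goffi \cite{BG}. In the nonlocal case, besides \cite{C}, propagation by jumps was studied by Coville \cite{Co}, by Jarohs and Weth \cite{JW} for weak supersolutions, and by Birindelli, Galise and Ishii \cite{BGI} for truncated fractional Laplacians. Huang, Duan and Wu \cite{HDW} treat linear parabolic Waldenfels operators.

For linear operators the question is tied to the support theorems of Simon \cite{Si} and Kulik \cite{K}, and to stochastic invariance, see Abi Jaber \cite{AJ}. The geometric quantities which appear in the Lipschitz case of our criterion (Corollary \ref{cor:lip}) are familiar from these works, which are qualitative. We need a quantitative lower bound for the probability that a L\'evy process follows a fast path. Its proof starts with the Esscher transform, as in the one-dimensional work of Aurzada and Dereich \cite{AD}.

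Gradient terms which are not Lipschitz have been studied for local, uniformly elliptic operators. In the stationary case the sharp condition is Osgood's, $\int_0ds/H(s)=\infty$; see Julin \cite{J} and Lundstr\"om, Olofsson and Toivanen \cite{LOT}. Under this condition the parabolic Harnack estimate of Arya and Julin \cite{AJu} propagates a minimum within its own time level. Extinction in finite time is known for $H(s)=s^m$ with $m<1$ \cite{BDL}, and a further example is given by Arya \cite{Ar}. For the Laplacian and $H\not\equiv0$ our criterion reads $\int_0 s\,H(s)^{-2}ds=\infty$, which is strictly stronger than Osgood's. We do not know of an earlier characterization even in this case.

Section \ref{sec:general} deals with general nonlinearities and Section \ref{sec:sharp} with the sharp criterion. Examples are computed in Section \ref{sec:ex}, and Section \ref{sec:comp} records a Strong Comparison Principle. The estimates on L\'evy processes are proved in the Appendix.

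\section{Strong Maximum Principle - General Nonlinearities}\label{sec:general}

We use the notion of subsolution of \cite{BI,C}.

\begin{definition}
An upper semicontinuous function $u$ on $\R^N\times(0,T)$, bounded from above, is a subsolution of \eqref{eq} if, whenever $\phi\in C^2$ and $u-\phi$ has a global maximum at $(x,t)\in Q_T$, we have
$$\phi_t+F(x,t,D\phi,D^2\phi,l_\delta)\le0\quad\hbox{at }(x,t),\hbox{ for all }0<\delta<1,$$
where
\begin{align*}
l_\delta={}&\int_{|z|\le\delta}\big(\phi(x+z,t)-\phi(x,t)-D\phi(x,t)\cdot z\big)\mu_x(dz)\\
&+\int_{|z|>\delta}\big(u(x+z,t)-u(x,t)-D\phi(x,t)\cdot z1_B(z)\big)\mu_x(dz).
\end{align*}
If $l_\delta=-\infty$, the value of $F$ is its monotone limit.
\end{definition}

For bounded $\phi$ we have $l_\delta\le\I[x,t,\phi]$, so by $(E)$ the inequality also holds with $\I[x,t,\phi]$. Given a subsolution $u$, we work with the lower semicontinuous function
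$$w=\sup u-u\ \ge0 .$$
To prove SMaxP it suffices to show that, for $(x_1,t_1)\in Q_T$,
\begin{equation}\label{pos}
w(x_1,t_1)>0\quad\Longrightarrow\quad w>0\hbox{ in }\Omega\times[t_1,T).
\end{equation}

\begin{lemma}\label{lem:comp}
Let $[t',t'']\subset(0,T)$, and let $\Phi\in C^2(\R^N\times[t',t''])$ be bounded, and nonpositive for $x$ outside a compact subset of $\Omega$. Assume that $\Phi\le w$ at time $t'$ and that
\begin{equation}\label{barrier}
\Phi_t\le F(x,t,-D\Phi,-D^2\Phi,-\I[x,t,\Phi])\quad\hbox{wherever }\Phi>0 .
\end{equation}
Then $\Phi\le w$ in $\R^N\times[t',t'')$.
\end{lemma}

\begin{proof}
Otherwise, for small $\iota>0$, the function $\Phi-w-\iota/(t''-t)$ has a positive maximum. It is attained at a point of $\Omega\times(t',t'')$ where $\Phi>0$. There $u-\phi$ is maximal, with $\phi=\iota/(t''-t)-\Phi$. The maximum becomes global after interpolating in time between $\phi$ and a large constant. The subsolution inequality and \eqref{barrier} give $\iota/(t''-t)^2\le0$, which is absurd.
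\end{proof}

\subsection{Propagation of Maxima without Scaling Conditions}

Set
$$
\vartheta(y)=e^{-y}-1+y,\qquad g_x(q,\lambda)=\frac1\lambda\int_B\vartheta(\lambda|q\cdot z|)\,\mu_x(dz).
$$
The function $\vartheta$ is nonnegative and $1$-Lipschitz on $[0,\infty)$, and $\vartheta(y)\ge y^2/3$ on $[0,1]$. Our nondegeneracy condition is the following.

\begin{itemize}
\item[$(N^*)$] For each compact $Z\subset Q_T$ and each $K\ge1$ there is $C>0$ with the following property. For every $b\ge1$ there are $s_0>0$ and a continuous nonincreasing $\lambda:(0,s_0]\to[1,\infty)$ such that $\int_0^{s_0}\frac{ds}{s\lambda(s)}=\infty$ and
$$
F\Big(x,t,\,sq,\ s\big(KI-\lambda(s)\,q\otimes q\big),\ s\big(K-g_x(q,\lambda(s))\big)\Big)\ge s\,(b|q|-C)
$$
for all $(x,t)\in Z$, $0<s\le s_0$ and $|q|\le1$.
\end{itemize}

\begin{theorem}[Strong Maximum Principle]\label{th:general}
Under $(N^*)$, equation \eqref{eq} satisfies SMaxP.
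\end{theorem}

\begin{proof}
We move a bump along a curve. As in \cite{J,LOT}, its profile solves an ordinary differential equation.

1. Fix a smooth curve in $\Omega$ from $x_1$ to $x_0$, possibly constant. Fix $r\le1$ such that the closed $r$-neighborhood of the curve lies in $\Omega$, and a compact interval $J\subset(0,T)$. We claim that there is $\theta>0$ such that, if $0<\tau\le\theta$ and $[t',t'+2\tau]\subset J$, then
\begin{equation}\label{claim}
w(\cdot,t')>0\hbox{ on }\overline B_r(x_1)\quad\Longrightarrow\quad w(x_0,t'+\tau)>0 .
\end{equation}
Let $P$ be smooth, equal to $(r^2-|x|^2)/(2r)$ in $B_r$, with values in $[-1,0]$ elsewhere, and with $K_0=\sup|D^2P|<\infty$. Let $Z$ be the product of the above neighborhood with $J$, and let $K=(K_0+2)(1+C_\mu)$. Take $C$ from $(N^*)$ and put $\theta=r/(4C)$.

Given $t'$ and $\tau$, run through the curve by a smooth map $\gamma$ on $[t',t'+2\tau]$, with $\gamma(t')=x_1$ and $\gamma(t'+\tau)=x_0$. Take $s_0$ and $\lambda$ from $(N^*)$ for $b=1+\max|\gamma'|$, and extend $\lambda$ by a constant beyond $s_0$. Choose $0<s_1\le s_0$ with $s_1\le w(\cdot,t')$ on $\overline B_r(x_1)$.

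2. Since the integral in $(N^*)$ diverges, the problem
$$f''=\lambda(f'/2)\,f',\qquad f'(1)=s_1,\qquad f(0)=0$$
has an increasing convex solution $f\in C^2(\R)$. Fix $y_0$, and write $s=f'(y_0)$ and $\lambda=\lambda(s)$. We have $(\log f')'\ge\lambda$ wherever $f'\le2s$. Hence, for $y\ge0$,
$$f'(y_0-y)\le se^{-\lambda y},\qquad f'(y_0+y)\ge s\min(2,e^{\lambda y})\ge s(2-e^{-\lambda y}).$$
Integration gives
\begin{equation}\label{convex}
f(y_0+y)-f(y_0)-sy\ge\frac s\lambda\,\vartheta(\lambda|y|)\qquad\hbox{for all }y\in\R .
\end{equation}

3. Let $\psi=P(x-\gamma(t))-C(t-t')$ and $\Phi=f(\psi)$. Then $\Phi\le s_1$, and $\Phi\le0$ for $|x-\gamma(t)|\ge r$, so that $\Phi\le w$ at time $t'$. At a point where $\Phi>0$ set $s=f'(\psi)\le s_0$, $\lambda=\lambda(s)$ and $q=-D\psi$. Then $|q|\le1$ and
$$\Phi_t\le s(b|q|-C),\qquad -D\Phi=sq,\qquad -D^2\Phi\le s(KI-\lambda\, q\otimes q).$$
Apply \eqref{convex} with $y=\psi(x+z,t)-\psi(x,t)$, which satisfies $|y+q\cdot z|\le K_0|z|^2/2$. We get
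$$\Phi(x+z,t)-\Phi(x,t)-D\Phi(x,t)\cdot z\ge\frac s\lambda\vartheta(\lambda|q\cdot z|)-sK_0|z|^2 .$$
For $|z|\ge1$ we use instead $\Phi(x+z,t)-\Phi(x,t)\ge sy\ge-2s$. Thus $-\I[x,t,\Phi]\le s(K-g_x(q,\lambda))$, and \eqref{barrier} follows from $(E)$ and $(N^*)$. Lemma \ref{lem:comp} gives $w(x_0,t'+\tau)\ge f(r/4)>0$, which proves \eqref{claim}.

4. Suppose that $w(x_1,t_1)>0$. Then $w>0$ near this point, and \eqref{claim} with small $r,\tau$ and $t'=t_1-\tau$ shows that $w(\cdot,t_1)>0$ in $\Omega$. This is the horizontal propagation. Next fix $t_0\in(t_1,T)$, the constant curve at $x_1$, an admissible $r$, and an interval $J$ containing $[t_1,t_0]$ in its interior. We alternate \eqref{claim}, with a fixed small time step, and the horizontal propagation. After finitely many steps we obtain $w(\cdot,t_0)>0$ in $\Omega$, which is \eqref{pos}.
\end{proof}

\subsection{Verification of the Nondegeneracy Condition}

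In \cite{C} the function $F$ is continuous, and the following is assumed around each point $(\bar x,\bar t)\in Q_T$. There is $\eta\in[0,1)$ such that, for all small $R$ and all $c>0$,
\begin{equation}\tag{$N$}
F\Big(x,t,p,I-\gamma p\otimes p,\,C_\mu-c\gamma\int_{\mathcal C}|p\cdot z|^2\mu_x(dz)\Big)\to+\infty\quad\hbox{as }\gamma\to\infty,
\end{equation}
uniformly for $|x-\bar x|,|t-\bar t|\le R$ and $R/2\le|p|\le R$. Here $\mathcal C=\{z:(1-\eta)|z||p|\le|p\cdot z|\le1/\gamma\}$. The scaling conditions require
$$F(x,t,\eps p,\eps(I-\gamma p\otimes p),\eps l)\ge\eps F(x,t,p,I-\gamma p\otimes p,l),\qquad 0<\eps<\eps_0 .$$
Condition $(S)$ asks for this in the same range of $(x,t,p)$ and for all large $\gamma$. Condition $(S')$ asks for it near $(\bar x,\bar t)$, for $\gamma=0$, small $|p|$ and $l\le C_\mu$.

\begin{prop}
If $F$ is continuous and satisfies $(N)$, $(S)$ and $(S')$, then $(N^*)$ holds with constant functions $\lambda$.
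\end{prop}

\begin{proof}
Denote by $\widehat F$ the left side of the inequality in $(N^*)$. Each of the two bounds below is obtained near an arbitrary point of $Z$, and extends to $Z$ by a finite covering.

Take $R$ small, with $KR\le\min(1,C_\mu)$. By $(E)$, $(S')$ and continuity, for small $s$ and any $\lambda$,
$$\widehat F\ge\frac sR\,F(x,t,Rq,I,C_\mu)\ge-C_0s .$$
This settles the case $|q|\le1/b$, with $C=C_0+1$.

For $|q|\ge1/b$ take $R$ small with $KbR\le\min(1,C_\mu)$, and set $p=Rq/|q|$, $\eps=s|q|/R$ and $\gamma=\lambda|q|/R$. Then $\eps p=sq$, $\eps\gamma\,p\otimes p=s\lambda\,q\otimes q$ and $sK\le\eps\min(1,C_\mu)$. For large $\lambda$ we have $\mathcal C\subset B$, and therefore $s\,g_x(q,\lambda)\ge\frac{\eps\gamma}3\int_{\mathcal C}|p\cdot z|^2\mu_x(dz)$. By $(E)$, $(S)$ and $(N)$ with $c=1/3$, we get $\widehat F\ge\eps bR=sb|q|$ for all large $\lambda$ and small $s$.
\end{proof}

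We now turn to equations which do not scale. For $\Lambda\ge1$ define the extremal nonlinearity
$$
\mathcal F_A(p,X,l)=-\max_{1\le c\le\Lambda}c\,\big(\tr(AX)+l\big)-\Lambda\tr X^+-H(|p|),
$$
where $X=X^+-X^-$ is the decomposition into positive and negative parts. Note that
\begin{equation}\label{Hlin}
H(s)\le H(\eta)+h(\eta)s\qquad\hbox{for all }s\ge0,\ \eta>0 .
\end{equation}

\begin{corollary}\label{cor:x}
Assume that $F(x,t,p,X,l)\ge\mathcal F_{A(x,t)}(p,X,l)$ for small $|p|$, with $A(x,t)\ge0$ bounded. Put
$$\E^\flat(k)=\sup_{(x,t)\in Q_T,\ \xi\in\R^N}\Big(k|\xi|-A(x,t)\xi\cdot\xi-\int_B\vartheta(|\xi\cdot z|)\mu_x(dz)\Big).$$
If $\int_0^1\frac{ds}{s\,\E^\flat(b+h(s))}=\infty$ for all $b>0$, then SMaxP holds.
\end{corollary}

\begin{proof}
The hypothesis forces the convex nondecreasing function $\E^\flat$ to be finite. Moreover $\E^\flat(k)-k$ is bounded from below. With $\widehat F$ as above, we have for any $k>0$
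\begin{align*}
\widehat F&\ge s\big(\lambda Aq\cdot q+g_x(q,\lambda)-C_0\big)-H(s|q|)\\
&\ge s\big(k|q|-\E^\flat(k)/\lambda-C_0\big)-H(s|q|),
\end{align*}
where $C_0=\Lambda K(N+1+\sup\tr A)$. If $h$ is bounded, take $k=b+\sup h$ and $\lambda=1+\E^\flat(k)$. Otherwise write small $s$ as $s=H(\eta)$, and take $k=b+h(\eta)$ and $\lambda(s)=\E^\flat(k)$. In both cases $\widehat F\ge s(b|q|-C_0-2)$, by \eqref{Hlin}. In the second case $\log s=\log\eta+\log h(\eta)$, whence
$$\int_0\frac{ds}{s\lambda(s)}=\int_0\frac{d\eta}{\eta\,\E^\flat(b+h(\eta))}-\int^\infty\frac{dy}{y\,\E^\flat(b+y)}=\infty .$$
So $(N^*)$ holds.
\end{proof}

\section{Strong Maximum Principle - The Sharp Criterion}\label{sec:sharp}

The barrier of Section \ref{sec:general} does not see the exponential growth of $\Psi_\eps$. It gains nothing, for instance, from a finite measure. We now use the full exponent. Fix $A$, $\mu$ and $H$ as in the Introduction, and consider the equations which satisfy:
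\begin{itemize}
\item[$(U)$] $\mu_x\ge\mu$ for all $x\in\Omega$, and there are $\Lambda\ge1$ and $s_0>0$ such that $F(x,t,p,X,l)\ge\mathcal F_A(p,X,l)$ whenever $|p|+|X|+|l|\le s_0$.
\end{itemize}
Equation \eqref{model} is one of them. The inequality in $(U)$ also holds for every Bellman or Isaacs nonlinearity built from expressions $-\tr(aX)-cl-H(|p|)$ with $1\le c\le\Lambda$ and $cA\le a\le\Lambda I$. The coefficients $a,c$ may depend arbitrarily on $(x,t)$.

\begin{theorem}[Sharp Strong Maximum Principle]\label{th:main}
Let $A\ge0$, let $\mu$ be a L\'evy measure and let $H$ be a modulus.
\begin{itemize}
\item[(i)] If $(O_\kappa)$ holds for some $\kappa>1$, then SMaxP holds in every domain for every equation \eqref{eq} satisfying $(U)$.
\item[(ii)] If $(O_\kappa)$ fails for some $\kappa<1$, then in every sufficiently small ball, and for every $T$, equation \eqref{model} has a bounded continuous subsolution which violates SMaxP.
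\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:iff}
The following are equivalent:
\begin{itemize}
\item[(a)] $(O_\kappa)$ holds for all $\kappa>0$;
\item[(b)] SMaxP holds in every domain for \eqref{model}, with $H$ replaced by any positive multiple;
\item[(c)] SMaxP holds in every domain for every equation satisfying $(U)$ with some positive multiple of $H$.
\end{itemize}
Suppose moreover that $h$ is bounded, or that $\E_\eps(2k)\le C_\eps\E_\eps(k)<\infty$ for all $\eps$ and all $k\ge1$. Then SMaxP holds in every domain for the single equation \eqref{model} if and only if $(O_1)$ holds.
\end{corollary}

\begin{proof}
Condition $(O_\kappa)$ for $aH$ is condition $(O_{a\kappa})$ for $H$. Under either additional hypothesis, $(O_\kappa)$ does not depend on $\kappa$. Apply Theorem \ref{th:main}.
\end{proof}

In both parts of the proof we use the truncated operator
$$L_\eps f(x)=\tr(AD^2f(x))+\int_{|z|<\eps}\big(f(x+z)-f(x)-Df(x)\cdot z\big)\mu(dz).$$

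\subsection{Propagation of Maxima}

Assume $(U)$ and $(O_\kappa)$ with $\kappa>1$. Since $b$ is arbitrary in $(O_\kappa)$, all the functions $\E_\eps$ are finite. Fix $\rho\in(1,2]$ with $\rho^4\le\kappa$. The next proposition measures the cost of enlarging, in a time of order $1/k$, a ball on which $w$ is bounded from below.

\begin{prop}\label{prop:step}
For every $r\in(0,1]$ there are $\eps\in(0,r)$ and $a_0,k_0,C_*>0$ with the following property. Let $k\ge k_0$, $0<a\le a_0$, and
$$\delta=\frac r{2\rho k},\qquad a'=a\exp\Big(-C_*\frac{\E_\eps(\rho^3k)}k\Big).$$
Assume that $h(a')\le k$, $B_{4r}(y)\subset\Omega$ and $[t',t'+2\delta]\subset(0,T)$. If $w(\cdot,t')\ge a$ in $B_r(y)$, then $w(\cdot,t'+\delta)\ge a'$ in $B_{r+\eps}(y)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:main}\,(i)]
1. Let $w(x_1,t_1)>0$, $x_0\in\Omega$ and $t_1\le t_0<T$. Join $x_1$ to $x_0$ by a polygonal path in $\Omega$. Choose $r,\theta,a_1>0$ so small that the $4r$-neighborhood of the path lies in $\Omega$, that $[t_1-2\theta,t_0+\theta]\subset(0,T)$, and that $w\ge a_1$ in $B_r(x_1)\times[t_1-2\theta,t_1]$. With the constants of Proposition \ref{prop:step}, put for $n\ge1$
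$$k_n=\rho^n,\qquad\delta_n=\frac r{2\rho k_n},\qquad \ell_n=C_*\frac{\E_\eps(\rho^3k_n)}{k_n}.$$

2. There are levels $\eta_n\downarrow0$, defined for large $n$, such that
\begin{equation}\label{levels}
h(\eta_n)\le k_n,\qquad\sum_n\frac{\log(\eta_{n-1}/\eta_n)}{\E_\eps(\rho^3k_n)}=\infty .
\end{equation}
If $h$ is bounded, any sequence which decreases fast enough will do. Otherwise choose $\eta_n$ with $h(\eta_n)=k_n$. On $(\eta_n,\eta_{n-1})$ we then have $\kappa h\ge\rho^3k_n$, and \eqref{levels} follows from $(O_\kappa)$.

Let $j_n=\lfloor\ell_n^{-1}\log(\eta_{n-1}/\eta_n)\rfloor$. Since $\sum\delta_n<\infty$, \eqref{levels} gives $\sum j_n\delta_n=\infty$.

3. Take $n_0$ so large that $k_{n_0}\ge k_0$, $\eta_{n_0}\le\min(a_0,a_1)$, $\delta_{n_0}\le\theta$, and $\eps\theta/\delta_{n_0}$ exceeds the length of the path. List $j_n$ steps of duration $\delta_n$, for $n=n_0+1,n_0+2,\dots$ in turn. Stop at the first step at which the total duration $\tau$ reaches $t_0-t_1+\theta$. Then $t_0-\tau\in[t_1-2\theta,t_1]$, and there are at least $\theta/\delta_{n_0}$ steps.

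Start at time $t_0-\tau$ from the bound $w\ge\eta_{n_0}$ in $B_r(x_1)$, and apply Proposition \ref{prop:step} at each step. The steps with $k=k_n$ begin at the level $\eta_{n-1}$ and never go below $\eta_n$, so the requirement $h(a')\le k_n$ is met. After them we weaken the bound to $\eta_n$. At each step the center of the ball may be moved along the path by any distance up to $\eps$. We can therefore end at $x_0$, and $w(x_0,t_0)>0$. This is \eqref{pos}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Translate the coordinates so that $(y,t')=(0,0)$. Let $d_N$ be the constant of Lemma \ref{lem:confine}, and set
$$\eps=\frac{(\rho-1)r}{8d_N+10}.$$
The barrier is an average of a shrinking bump along the paths of the L\'evy process generated by $L_\eps$. The shrinking absorbs all the terms of the equation other than $L_\eps$.

1. \emph{The bump.} Let
$$\Theta=(\psi^+)^3,\qquad\psi(x,t)=r-2d_N\eps-\sqrt{|x|^2+\eps^2}-\rho kt,\qquad 0\le t\le2\delta .$$
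Consider any operator with constant coefficients of the form
\begin{equation}\label{R}
\mathcal Rf=\tr(\Sigma D^2f)+p\cdot Df+c\int\big(f(\cdot+z)-f-Df\cdot z1_B(z)\big)\nu(dz),
\end{equation}
where $0\le\Sigma\le\Lambda I$, $|p|\le k$, $1\le c\le\Lambda$, $\nu\ge0$ and $\int\min(|z|^2,1)d\nu\le C_\mu$. We have $\psi\le1$, $|D\psi|\le1$ and $D^2\psi\ge-I/\eps$. We use the convexity of $y\mapsto(y^+)^3$ for the Hessian and for $|z|<1$, and the bound $0\le\Theta\le3(\psi^+)^2$ for $|z|\ge1$. This gives
\begin{equation}\label{RTheta}
\mathcal R\Theta\ge-3(\psi^+)^2\big(k+\Lambda(N+C_\mu)/\eps\big)\ge-3(\psi^+)^2\rho k=\Theta_t ,
\end{equation}
provided $k_0$ is large.

2. \emph{The average.} Let $(Y_\sigma)_{\sigma\ge0}$ be the L\'evy process with generator $L_\eps$ and $Y_0=0$. Fix $v\in\R^N$ with $|v|\le\rho^2k$, and put
$$\sigma_0=(\Lambda+1)\delta,\qquad\sigma_1=\sigma_0+2\delta,\qquad\delta'=\frac\eps{\rho^2k}\le\frac\delta2,$$
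$$\zeta=\inf\big\{\sigma\ge0:\ |Y_\sigma+(\sigma-\sigma_0)^+v|>2d_N\eps\big\}.$$
Let $\alpha_1$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\delta,\infty)$. Let $\alpha_2$ be smooth and nonincreasing, equal to $1$ on $(-\infty,\sigma_0-\delta']$ and to $0$ on $[\sigma_0,\infty)$. For $t\ge0$ the weight $m(\sigma,t)=\alpha_1(\sigma-\Lambda t)\,\alpha_2(\sigma-t)$ vanishes at $\sigma=0$ and satisfies
\begin{equation}\label{m}
m_t+c\,m_\sigma=(c-\Lambda)\alpha_1'\alpha_2+(c-1)\alpha_1\alpha_2'\le0\qquad\hbox{for }1\le c\le\Lambda .
\end{equation}
For a function $f(\sigma,x,t)$ write
$$\langle f\rangle(x,t)=\frac1{\sigma_1}\,\EE\int_0^{\sigma_1\wedge\zeta}f(\sigma,x+Y_\sigma,t)\,d\sigma,\qquad\hbox{and set}\quad\Phi=\langle m\Theta\rangle .$$
Then $\Phi$ is $C^2$ and $0\le\Phi\le1$. Its first two derivatives in $x$ are bounded independently of $k$ and $v$. It vanishes for $|x|\ge3r$, because $2\delta|v|\le2r$. Since $m(\sigma,0)=0$ for $\sigma\ge\sigma_0$, the function $\Phi(\cdot,0)$ vanishes outside $B_r$.

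3. \emph{The differential inequality.} Dynkin's formula for $m(\sigma,t)\Theta(x+Y_\sigma,t)$, with $(x,t)$ fixed, gives
$$\langle m_\sigma\Theta+mL_\eps\Theta\rangle=\frac1{\sigma_1}\EE\big[m(\sigma_1\wedge\zeta,t)\,\Theta(x+Y_{\sigma_1\wedge\zeta},t)\big]\ge0 .$$
Operators with constant coefficients commute with the average. By \eqref{RTheta} and \eqref{m}, for every $c\in[1,\Lambda]$ and every $\mathcal R$ as in \eqref{R},
$$cL_\eps\Phi+\mathcal R\Phi\ge\langle-c\,m_\sigma\Theta+m\,\mathcal R\Theta\rangle\ge\langle m_t\Theta+m\Theta_t\rangle=\Phi_t .$$
At a given point $x\in\Omega$ we may choose $\nu=\mu_x-1_{\{|z|<\eps\}}\mu\ge0$, and then minimize over $c$, $\Sigma$ and $p$. The result is
$$\Phi_t\le\min_{1\le c\le\Lambda}c\,\big(\tr(AD^2\Phi)+\I[x,t,\Phi]\big)-\Lambda\tr(D^2\Phi)^--k|D\Phi| .$$
Choose $a_0$, independently of $k$ and $v$, so that $a_0(|D\Phi|+|D^2\Phi|+|\I[x,t,\Phi]|)\le s_0$. Since $h(a')\le k$, inequality \eqref{Hlin} gives $H(s)\le ka'+ks$. By $(U)$, the function $a\Phi-ka't$ satisfies \eqref{barrier}. As $k\delta\le1$, Lemma \ref{lem:comp} yields
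\begin{equation}\label{wPhi}
w(\cdot,\delta)\ge a\,\Phi(\cdot,\delta)-a' .
\end{equation}

4. \emph{The lower bound.} Let $|x|<r+\eps$. The vector $\delta v$ ranges over $\overline B_{\rho r/2}$. By the definition of $\eps$ we can therefore choose $v$ such that
$$|x-\delta v|\le r/2-(4d_N+4)\eps .$$
For $\sigma\in[\sigma_0+\delta-2\delta',\sigma_0+\delta-\delta']$ we have $m(\sigma,\delta)=1$ and $|(\sigma-\sigma_0)v-\delta v|\le2\eps$. On the event $\{\zeta\ge\sigma_0+\delta\}$ it follows that $|x+Y_\sigma|\le r/2-(2d_N+2)\eps$, so that $\psi(x+Y_\sigma,\delta)\ge\eps$. Hence
$$\Phi(x,\delta)\ge\frac{\delta'}{\sigma_1}\,\eps^3\,\PP(\zeta\ge\sigma_0+\delta).$$
Apply Lemma \ref{lem:tube}, with $\rho^2k$ in place of $k$, on $[0,\sigma_0]$ with velocity $0$ and on $[\sigma_0,\sigma_0+\delta]$ with velocity $-v$. By independence of the increments,
$$\PP(\zeta\ge\sigma_0+\delta)\ge\exp\big(-C\,\E_\eps(\rho^3k)/k\big).$$
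Neither $C$ nor $\delta'/\sigma_1$ depends on $k$ or $v$, and $\E_\eps(\rho^3k)\ge k$ for large $k$. For $C_*$ large we thus have $a\Phi(x,\delta)\ge2a'$, and \eqref{wPhi} concludes the proof.
\end{proof}

\subsection{Failure of the Propagation}

We first describe when the rate function is infinite.

\begin{lemma}\label{lem:finite}
The function $\E_\eps$ takes the value $+\infty$ if and only if there is a unit vector $e$ such that
\begin{equation}\label{bad}
Ae=0,\qquad e\cdot z\le0\ \hbox{ for $\mu$-a.e. }z\in B_\eps,\qquad\int_{B_\eps}|e\cdot z|\,\mu(dz)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
$\E_\eps$ is finite everywhere exactly when $\Psi_\eps(\xi)/|\xi|\to\infty$ as $|\xi|\to\infty$. The quotient $\Psi_\eps(\lambda e)/\lambda$ is continuous in $e$ and nondecreasing in $\lambda$. By compactness it tends to infinity uniformly on the unit sphere as soon as it does so pointwise. By monotone convergence its limit is finite exactly under \eqref{bad}.
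\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\,(ii)]
Fix $\eps$ and $b$ for which the integral in $(O_\kappa)$ converges. Let $\Omega=B_R$ with $R\le\eps/3$, and put $b_\eps=\int_{\eps\le|z|<1}|z|\,\mu(dz)$.

1. \emph{Localization.} Let $\chi:\R^N\to[0,1]$ be continuous, equal to $1$ in $B_{\eps/3}$ and to $0$ outside $B_{2\eps/3}$. We take $u=-w$ with $w=\chi W$, where $W\ge0$ is bounded and continuous on $\overline B\times(0,T)$.

Let $(x,t)\in Q_T$. Suppose that there is a nonnegative $C^2$ function $V$ on $\R^N\times\R$ such that $V\ge W$ on $\overline B$ for times near $t$, $V(x,t)=W(x,t)$, and
\begin{equation}\label{super}
V_t-L_\eps V-b_\eps|DV|+H(|DV|)\ge0 .
\end{equation}
Then $u$ satisfies the subsolution inequality at $(x,t)$. Indeed, let $\phi\le w$ be $C^2$, with equality at $(x,t)$. It touches $V$ from below, so $\phi_t=V_t$, $D\phi=DV$ and $D^2\phi\le D^2V$ there. At $(x+z,t)$ we have $\phi\le w\le V$ if $|z|<\eps$, and $\phi\le w=0$ if $|z|\ge\eps$. So the nonlocal term associated with $u$ and the test function $-\phi$ satisfies
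$$\tr(AD^2\phi)-l_\delta\le L_\eps V+b_\eps|DV|,$$
and \eqref{super} gives the required inequality.

2. \emph{Infinite rate function.} Suppose that \eqref{bad} holds, and call $k_e$ the integral appearing there. Take
$$W=V=\big((e\cdot x+c\,(t-T/2))^+\big)^3,\qquad c\ge k_e+b_\eps .$$
Then $V_t=c|DV|$ and $L_\eps V\le k_e|DV|$, so \eqref{super} holds. The function $u$ attains its maximum at $(0,T/2)$, and is not constant in $\Omega$ at that time.

3. \emph{Finite rate function: plane waves.} By Lemma \ref{lem:finite} we may now assume that $\E_\eps$ is finite. Then $h$ is unbounded, since the integral converges. Fix $\rho>1$ with $\kappa'=\rho^2\kappa<1$, and let $\theta=(1-\kappa')/2$. For large $n$ put $k_n=\rho^n$ and $E_n=\E_\eps(\kappa'k_n)$, and choose $\eta_n\downarrow0$ with $h(\eta_n)=k_n$. On $(\eta_{n+1},\eta_n)$ we have $b+\kappa h\le\kappa'k_n$ for large $n$. Therefore
\begin{equation}\label{sum}
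\sum_n\frac{\log(\eta_n/\eta_{n+1})}{E_n}<\infty .
\end{equation}
The supremum defining $E_n$ is attained at some point $\lambda_ne_n$, with $|e_n|=1$. For large $n$ we have $\lambda_n\ge E_n/k_n\ge1$ and $\theta k_n\ge b_\eps$. Set
$$c_n=\frac{E_n}{\lambda_n}+\theta k_n\le k_n,\qquad f_n(y)=\frac{\eta_n}{\lambda_n}\log(1+e^{\lambda_ny}),\qquad V_n=f_n\big(e_n\cdot x+2-c_n(t-t_n)\big),$$
with times $t_n$ to be chosen. We have $0<f_n'<\eta_n$, so $H(f_n')\ge k_nf_n'$. We also have $0<(\log f_n')'<\lambda_n$. Integrating twice, we get for $y'$ of either sign
$$f_n(y+y')-f_n(y)-f_n'(y)y'\le f_n'(y)\,\frac{e^{\lambda_ny'}-1-\lambda_ny'}{\lambda_n}.$$
Hence
$$L_\eps V_n\le f_n'\,\frac{\Psi_\eps(\lambda_ne_n)}{\lambda_n}=f_n'\,\Big(\kappa'k_n-\frac{E_n}{\lambda_n}\Big).$$
For $V=V_n$ the left side of \eqref{super} is thus at least $(\theta k_n-b_\eps)f_n'\ge0$.

4. \emph{Gluing.} Put $t_{n_0}=T/2$ and, for $n\ge n_0$,
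$$t_{n+1}-t_n=\frac1{c_n}\Big(3+\frac{\log(\eta_n/\eta_{n+1})}{\lambda_n}\Big)\le\frac3{\theta k_n}+\frac{\log(\eta_n/\eta_{n+1})}{E_n}.$$
By \eqref{sum}, $t_n\uparrow t_\infty<T$ if $n_0$ is large. Since $\eta_ny<f_n(y)\le\eta_ne^{\lambda_ny}$, we have
\begin{equation}\label{glue}
V_n(\cdot,t_n)>\eta_n,\qquad V_n(\cdot,t_{n+1})\le\eta_{n+1}\qquad\hbox{on }\overline B .
\end{equation}
Define $W=\eta_{n_0}$ for $t<t_{n_0}$, $W=0$ for $t\ge t_\infty$, and
$$W=\min(\eta_{n_0},V_{n_0},\dots,V_n)\qquad\hbox{for }t_n\le t<t_{n+1}.$$
By \eqref{glue}, $W\le\eta_n$ for $t\ge t_n$, and $V_n$ does not realize the minimum for $t$ near $t_n$. So $W$ is continuous, and Step 1 applies at every time $t\ne t_\infty$, with $V$ a constant or one of the $V_n$.

Finally, let $\phi\le w$ with equality at $(x,t_\infty)$. As $w(\cdot,t_\infty)\equiv0$, we have $D\phi=0$, $D^2\phi\le0$ and $l_\delta\ge0$ there. Since $t_\infty-t_n\ge3/k_n$,
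$$-\phi_t(x,t_\infty)=\lim_n\frac{\phi(x,t_n)}{t_\infty-t_n}\le\lim_n\frac{\eta_nk_n}3=\lim_n\frac{H(\eta_n)}3=0 .$$
Thus $u$ is a subsolution in $Q_T$. It is negative in $\Omega\times(0,t_\infty)$ and attains its maximum $0$ at time $t_\infty$.
\end{proof}

\subsection{Lipschitz Nonlinearities}

When $H$ is linear the criterion is geometric, and it applies to each nonlinear equation separately.

\begin{corollary}\label{cor:lip}
Assume $(U)$ with $H(s)=\Lambda s$. Then SMaxP holds if every unit vector $e$ satisfies at least one of the conditions
$$Ae\ne0,\qquad\int_B|e\cdot z|\,\mu(dz)=\infty,\qquad\mu\big(\{|z|<\eps,\ e\cdot z>0\}\big)>0\ \hbox{ for all }\eps>0 .$$
Conversely, assume that $\mu_x\equiv\mu$ and $F\le\Lambda\big(|p|+|A^{1/2}XA^{1/2}|+l^-\big)$. If some $e$ satisfies none of the three conditions, then SMaxP fails in all small balls.
\end{corollary}

\begin{proof}
For bounded $h$, condition $(O_\kappa)$ means that all the $\E_\eps$ are finite. The first assertion follows from Lemma \ref{lem:finite} and Theorem \ref{th:main}. For the converse, take the function of Step 2 above with $c=\Lambda(1+k_e+b_\eps)$. In the notation of Step 1 we have $-D^2\phi\ge-D^2V$ and $l_\delta\ge-(k_e+b_\eps)|DV|$, while $A^{1/2}D^2VA^{1/2}=0$. By $(E)$, $F(x,t,-D\phi,-D^2\phi,l_\delta)\le c|DV|=\phi_t$.
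\end{proof}

\begin{remark}[L\'evy-It\^o operators]
A L\'evy-It\^o operator with jumps $|j(x,z)|\le C|z|$ is the sum of a bounded drift and of an operator $\I$, where $\mu_x$ is the image of the L\'evy measure under $j(x,\cdot)$. The drift adds a linear function to $H$, which does not affect our integral conditions. Corollary \ref{cor:x} and Theorem \ref{th:main}\,(i) therefore apply, with the hypotheses placed on the image measures.
\end{remark}

\section{Examples}\label{sec:ex}

In this section SMaxP refers to \eqref{model} in every domain. Formulas for $H$ are meant for small $s$, and $\asymp$ denotes two-sided bounds for large arguments, with constants depending on $\eps$. Since $\E_\eps(k)\ge k$ for large $k$, Osgood's condition is always necessary. In particular no diffusion can compensate for $H(s)=s^m$ with $m<1$.

\subsection{Strong Maximum Principle for Measures on a Half Space}

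\begin{example}
Let $A=0$ and $\mu(dz)=1_{\{z_1>0\}}|z|^{-N-\beta}dz$ with $0<\beta<2$. We have $e^y-1-y\ge\vartheta(|y|)$, with equality for $y\le0$. By symmetry, $\int_{B_\eps}\vartheta(|\xi\cdot z|)d\mu$ depends only on $|\xi|$. So the minimum of $\Psi_\eps$ on $\{|\xi|=\lambda\}$ is attained at $(-\lambda,0,\dots,0)$, and it equals
$$\int_{B_\eps}\vartheta(\lambda z_1)\,\mu(dz)=\lambda^\beta\int_{|\omega|=1,\ \omega_1>0}\omega_1^\beta\int_0^{\eps\lambda\omega_1}\frac{\vartheta(y)}{y^{1+\beta}}\,dy\,d\omega .$$
This is $\asymp\lambda^\beta$ if $\beta>1$, and $O(\lambda)$ if $\beta<1$. If $\beta=1$ it is $c_N\lambda\log\lambda+O(\lambda)$, where $c_N=\int_{|\omega|=1}\omega_1^+d\omega$. The same formula with $\eps=1$ computes $\E^\flat$.

For $\beta>1$ we get $\E_\eps(k)\asymp k^{\beta/(\beta-1)}$. Hence SMaxP holds if and only if
$$\int_0^1\frac{ds}{s\,(1+h(s))^{\beta/(\beta-1)}}=\infty .$$
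For $\beta<1$ the rate function is infinite for large $k$, and SMaxP fails even for $H=0$.

For $\beta=1$ we get $\E_\eps(k)\asymp\E^\flat(k)\asymp e^{k/c_N}$. In particular SMaxP holds for every Lipschitz $H$. For $H(s)=a\,s\log\log(1/s)$ it holds when $a\le c_N$, by Corollary \ref{cor:x}, and fails when $a>c_N$, by Theorem \ref{th:main}.

By Corollary \ref{cor:x}, all these positive results remain true when the half space depends on $x$ in an arbitrary way.
\end{example}

\subsection{Strong Maximum Principle driven by Jumps in All Directions}

\begin{example}\label{ex:all}
Let $A$ be arbitrary, and assume that $\mu$ charges every half ball $\{|z|<\eps,\ e\cdot z>0\}$. This covers the fractional Laplacian of any order. It also covers finite measures, such as the one with mass $2^{-n}$ at each point $(\pm n^{-1},\pm n^{-4})$ of $\R^2$.

For each $\eps$, compactness gives $c>0$ such that $\mu(\{|z|<\eps,\ e\cdot z>c\})\ge c$ for all unit vectors $e$. So $\Psi_\eps(\xi)$ lies between two exponentials of $|\xi|$ for large $|\xi|$, and $\E_\eps(k)\asymp k\log k$. Hence SMaxP holds if and only if
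$$\int_0^1\frac{ds}{s\,(2+h(s))\log(2+h(s))}=\infty .$$
The singularity of the measure plays no role.
\end{example}

\subsection{Strong Maximum Principle for Local and Mixed Diffusions}

\begin{example}
For $A=I$ and $\mu=0$ we have $\E_\eps(k)=k^2/4$. Consider also
$$u_t+(-\Delta_{x_1})^{\beta/2}u-\Delta_{x_2}u-H(|Du|)=0,\qquad(x_1,x_2)\in\R^d\times\R^{N-d},$$
with $0<d<N$ and any $\beta\in(0,2)$. The case $\beta>1$, $H=0$ is in \cite{C}. The exponent $\Psi_\eps$ splits as a sum, and Example \ref{ex:all} gives $k^2/4\le\E_\eps(k)\le k^2/4+C_\eps k\log k$ for large $k$. For both equations SMaxP holds if and only if
$$\int_0^1\frac{ds}{s\,(1+h(s))^2}=\infty .$$
Thus the Osgood modulus $s\log(1/s)$ is admissible for the fractional Laplacian, but not for the Laplacian.
\end{example}

\section{Strong Comparison Principle}\label{sec:comp}

Since no regularity in $(x,t)$ was required, Theorem \ref{th:main} applies directly to the difference between a subsolution and a classical supersolution.

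\begin{theorem}[Strong Comparison Principle]
Assume $(O_\kappa)$ for some $\kappa>1$, that $\mu_x\ge\mu$, and that for all arguments
$$F(x,t,p+p',X+X',l+l')-F(x,t,p',X',l')\ge\mathcal F_A(p,X,l).$$
Let $u$ be a subsolution and $v$ a bounded $C^2$ supersolution of \eqref{eq}. If $u-v$ attains its global maximum at $(x_0,t_0)\in Q_T$, then it is constant in $\Omega\times(0,t_0]$.
\end{theorem}

\begin{proof}
Let $\widetilde F(x,t,p,X,l)$ be the left side above, evaluated at $(p',X',l')=(Dv,D^2v,\I[x,t,v])$. It satisfies $(E)$ and $(U)$. Testing $u$ with $\phi+v$ shows that $u-v$ is a subsolution of the equation with nonlinearity $\widetilde F$. Apply Theorem \ref{th:main}\,(i).
\end{proof}

\section{Appendix}

We prove the estimate used in Proposition \ref{prop:step}. The standard facts on L\'evy processes which we use can be found in \cite{Sa}. The constants in the first lemma do not depend on how degenerate the process is.

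\begin{lemma}\label{lem:confine}
There is $d_N\ge2$, depending only on $N$, with the following property. Let $S$ be a centered L\'evy process in $\R^N$, with jumps of size at most $\eps$ and $\EE|S_t|^2=Vt$. For every $\tau>0$ and every integer $n\ge\max(d_N,2V\tau/\eps^2)$,
$$\PP\Big(\sup_{t\le\tau}|S_t|\le d_N\eps\Big)\ge n^{-d_Nn}.$$
\end{lemma}

\begin{proof}
1. Let $\tau_0=\tau/n$ and $\sigma=\tau_0\wedge\inf\{t:|S_t|>\eps\}$. Then $|S_t|\le2\eps$ for $t\le\sigma$. The vector $Z=(S_\sigma/\eps,\sigma/\tau_0)$ lies in the cube $[-2,2]^d$, with $d=N+1$. By optional stopping $\EE S_\sigma=0$. By Doob's inequality $\PP(\sigma<\tau_0)\le V\tau_0/\eps^2\le1/2$. So $\EE Z=(0,\alpha)$ with $\alpha\ge1/2$.

2. Partition the cube into $n^d$ cells of side $4/n$. Call a cell heavy if $Z$ falls in it with probability at least $n^{-d-1}$. The other cells have total probability at most $1/n$. Hence the mean $\bar z$ of $Z$, conditioned on falling in a heavy cell, satisfies $|\bar z-\EE Z|\le4\sqrt d/n$. By Carath\'eodory's theorem, $\bar z=\sum_{j=0}^da_jz_j$ is a convex combination of points $z_j$ in the closures of heavy cells $\Gamma_j$.

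3. Choose indices $j(1),j(2),\dots$ as follows, where $n_j(i)$ denotes the number of occurrences of $j$ among the first $i$. At step $i$ pick any $j$ with $n_j(i-1)<a_ji$; one exists because $\sum_jn_j(i-1)<i$. Then $n_j(i)-a_ji\le1$ for all $i$ and $j$. For fixed $i$ these differences add up to zero, so $|n_j(i)-a_ji|\le d$.

4. Restart the process at time $\sigma$, and repeat. By the strong Markov property we obtain independent copies $Z_1,Z_2,\dots$ of $Z$. With probability at least $n^{-4(d+1)n}$ we have $Z_i\in\Gamma_{j(i)}$ for all $i\le4n$. On this event, for $i\le4n$,
$$|Z_1+\dots+Z_i-i\,\EE Z|\le\frac{8\sqrt d\,i}n+2\sqrt d\,d(d+1)\le C_1,$$
with $C_1$ depending only on $N$. If $n\ge C_1$, the first $4n$ pieces last at least $(2n-C_1)\tau_0\ge\tau$, and $|S_t|\le(C_1+2)\eps$ during that time. Take $d_N=\max(C_1+2,4(d+1))$.
\end{proof}

\begin{lemma}\label{lem:tube}
Assume that $\E_\eps$ is finite, and let $Y$ be the L\'evy process with generator $L_\eps$ and $Y_0=0$. Given $\rho>1$ and $R>0$, there are $C$ and $k_0$ such that, for $k\ge k_0$, $|v|\le k$ and $0<\tau\le R/k$,
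$$\PP\Big(\sup_{t\le\tau}|Y_t-tv|\le d_N\eps\Big)\ge\exp\Big(-C\,\frac{\E_\eps(\rho k)}k\Big).$$
\end{lemma}

\begin{proof}
1. We have $\EE e^{\xi\cdot Y_t}=e^{t\Psi_\eps(\xi)}$. The function $\Psi_\eps$ is smooth and superlinear, so $v\cdot\xi-\Psi_\eps(\xi)$ attains its maximum $J\ge0$ at some $\xi$ with $D\Psi_\eps(\xi)=v$. We have
\begin{equation}\label{J}
J+(\rho-1)k|\xi|\le\rho k|\xi|-\Psi_\eps(\xi)\le\E_\eps(\rho k).
\end{equation}
Writing $\theta(z)=e^{\xi\cdot z}$, we also have
$$J=\xi\cdot D\Psi_\eps(\xi)-\Psi_\eps(\xi)=A\xi\cdot\xi+\int_{B_\eps}(\theta\log\theta-\theta+1)\,d\mu .$$

2. Let $\PP^\xi$ be the Esscher transform of the law of $Y$, which has density $e^{\xi\cdot Y_t-t\Psi_\eps(\xi)}$ up to time $t$. Under $\PP^\xi$ the process $S_t=Y_t-tv$ is a centered L\'evy process with L\'evy measure $1_{B_\eps}\theta\mu$. Its variance per unit time is $V=2\tr A+\int_{B_\eps}|z|^2\theta\,d\mu$.

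Young's inequality gives $\theta\log y\le(\theta\log\theta-\theta+1)+y$ for $y>0$. Take $y=V+2$, multiply by $|z|^2\le1$ and integrate over $B_\eps$:
$$(V-2\tr A)\log(V+2)\le J+(V+2)\int_B|z|^2d\mu .$$
Hence $V\log(V+2)\le2J+C$. For $\tau\le1$, the integer $n=\lceil d_N+2V\tau/\eps^2\rceil$ therefore satisfies
$$n\log n\le C\big(1+\tau V\log(V+2)\big)\le C'(1+\tau J).$$

3. Let $G$ be the event in the statement. By Lemma \ref{lem:confine},
$$\PP(G)=\EE^\xi\big[e^{-\xi\cdot S_\tau-\tau J}1_G\big]\ge\exp\big(-d_N\eps|\xi|-\tau J-d_Nn\log n\big).$$
By \eqref{J}, both $|\xi|$ and $\tau J$ are at most $C\E_\eps(\rho k)/k$. For large $k$ we have $\tau\le1$ and $\E_\eps(\rho k)\ge k$, and the lemma follows.
\end{proof}

\end{document}
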